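\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\title[A one-step disproof of the weighted Rubio de Francia conjecture]{A one-step disproof of Rubio de Francia's weighted Littlewood--Paley conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Shakhmurov and Shahmurov showed that Rubio de Francia's square function can be unbounded on $L^2(w)$ with $w\in A_1$. We give a short proof of their full theorem, with one separated dyadic family in a bounded window and all positive powers of one even weight. The two known counterexamples are built from long products of rescaled functions. We consider instead the supremum $\rho$ of the fractions of energy that the square function can place on a thin set. A single multiplication by a periodic function gives $\rho\ge\gamma p+(1-p)\rho$, where $\gamma<1$ is arbitrary and $p>0$. Hence $\rho=1$. The weight is the square root of the maximal function of one set.
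\end{abstract}
\maketitle

\section{Introduction and main results}
Throughout, $\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\dd x$, and $S_\omega$ is the Fourier multiplier with symbol $\1_\omega$. The square function of an at most countable family $\Omega$ of disjoint bounded intervals is
\[
T_\Omega f=\Big(\sum_{\omega\in\Omega}|S_\omega f|^2\Big)^{1/2}.
\]
By disjointness and Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\norm{T_\Omega f}_2\le\norm f_2.
\end{equation}
The letter $M$ denotes the uncentered Hardy--Littlewood maximal operator. A locally integrable, almost everywhere positive function $w$ belongs to $A_1$ if $Mw\le Cw$ almost everywhere. The least such $C$ is written $[w]_{A_1}$.

\subsection{The endpoint question}
Rubio de Francia \cite[Theorem~6.1]{RF85} proved that $T_\Omega$ is bounded on $L^p(w)$, uniformly in $\Omega$, when $2<p<\infty$ and $w\in A_{p/2}$. He asked \cite[(6.4)]{RF85} whether this persists at $p=2$, that is, whether
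\begin{equation}\label{eq:conjecture}
\int_\R(T_\Omega f)^2w\le C_w\int_\R|f|^2w,\qquad w\in A_1.
\end{equation}
Shakhmurov and Shahmurov \cite{SS26} recently showed that it does not. The purpose of this paper is a simpler proof of their theorem.

\subsection{Results}
A dyadic interval is one of the form $[m2^k,(m+1)2^k)$ with $m,k\in\Z$. For $\lambda>0$, the interval $\lambda I$ has the same center as $I$ and length $\lambda|I|$. We call a family $\Omega$ \emph{$\Lambda$-separated} if its members are dyadic intervals and the closures of the intervals $\Lambda\omega$, $\omega\in\Omega$, are pairwise disjoint.

The first statement is \cite[Theorem~1.1]{SS26}, with the small addition that the weight does not depend on $\Lambda$.

\begin{theorem}[One weight and all its powers]\label{thm:weighted}
There is an even weight $W\in A_1$, $0<W\le1$, with the following property. For every $\Lambda\ge1$ there is a countable $\Lambda$-separated family $\Omega_*$ of subintervals of $(0,1)$ such that
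\[
\sup_{0\ne f\in C_c^\infty(\R)}
\frac{\norm{T_{\Omega_*}f}_{L^2(W^t)}}{\norm f_{L^2(W^t)}}=\infty
\qquad\text{for every }t>0.
\]
Moreover $[W^t]_{A_1}\le[W]_{A_1}^t$ for $0<t\le1$. Thus, for this one family, \eqref{eq:conjecture} fails for weights whose characteristic is arbitrarily close to one.
\end{theorem}

The same argument proves the concentration theorem \cite[Theorem~1.2]{SS26}.

\begin{theorem}[Energy on a thin set]\label{thm:thin}
Let $0<\delta,\kappa<1$ and $\Lambda\ge1$. There are a nonzero $f\in C_c^\infty(\R)$, a bounded measurable set $E$ and a finite $\Lambda$-separated family $\Omega$ such that
\[
M\1_E\le\delta\ \text{ on }\supp f,\qquad
\int_E(T_\Omega f)^2>\kappa\norm f_2^2.
\]
\end{theorem}

Apart from elementary Fourier analysis, we use only the classical theorem of Coifman and Rochberg stated in Section~\ref{sec:weight}.

\subsection{Partial results and the known counterexamples}
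Estimate \eqref{eq:conjecture} holds for congruent intervals \cite{RF83}. It also holds for even, radially decreasing weights and in the Walsh model \cite{DFPR25}. Its weak-type version is true for all $A_1$ weights \cite{Krol14}.

We know of two disproofs. The one in \cite{SS26} forms a product of many rescaled copies of a periodic function and controls it by a spatial, a spectral and an energy recursion. Kr\'ol \cite{Krol26} uses such a product for both the function and the weight, first on the circle, and then transfers the example to the line. His theorem is a different statement: it gives an even continuous weight $w\ge1$, and it does not assert dyadic position, separation or failure for all powers. Theorem~\ref{thm:thin} has since been used to exclude Fefferman--Stein inequalities with Orlicz maximal functions at $p=2$ \cite{FA26}.

\subsection{How the proof arises}
We take from \cite{SS26} a periodic function $g$ of norm one that vanishes on half of its period, although its low-frequency part $b$ has a fraction $\gamma$ of its energy on a short interval inside that half. The energy $p$ of $b$ is positive but may be very small.

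Suppose that the square function of $f$ already places a fraction $\rho$ of the energy on a thin set. Multiply $f$ by $g(Kx)$ with $K$ large, as in one stage of the construction in \cite{SS26}. The high frequencies of $g$ reproduce the old example and contribute $(1-p)\rho$. The low frequencies contribute $\gamma p$ on a new thin set. This is an improvement whenever $\rho<\gamma$, however small $p$ is.

We observe that this step need not be iterated. It acts on a simple class of examples, and the supremum of $\rho$ over that class cannot be improved. The supremum is therefore at least $\gamma$. No long product has to be estimated, and all errors vanish in the limit $K\to\infty$.

Section~\ref{sec:factor} produces $g$, Section~\ref{sec:gaps} defines the class, and Section~\ref{sec:step} performs the step. Section~\ref{sec:weight} chooses the weight and the family. Section~\ref{sec:relation} compares the argument with its predecessors.

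\section{A periodic factor with prescribed low frequencies}\label{sec:factor}
Fix an integer $N\ge2$. It will measure both thinness in space and separation in frequency. Let $V=[\frac14-\frac1{4N},\frac14+\frac1{4N}]$, the concentric $N^{-1}$-dilate of $[0,\frac12]$. For a one-periodic function $g$, write $\widehat g(n)=\int_0^1g(x)e^{-2\pi inx}\dd x$. The following is a form of \cite[Lemma~2.1]{SS26}.

\begin{lemma}[The factor]\label{lem:factor}
Let $0<\gamma<1$. There are a power of two $L$, a nonzero trigonometric polynomial $b$ with frequencies in $\{1,\dots,L-1\}$, and a smooth one-periodic function $g$ vanishing near $[0,\frac12]$, such that
\[
\int_V|b|^2\ge\gamma\int_0^1|b|^2,\qquad
\widehat g(n)=\widehat b(n)\quad(|n|\le NL),\qquad
\int_0^1|g|^2=1.
\]
\end{lemma}
\begin{proof}
Any trigonometric polynomial $b$ close enough to $\1_V$ in $L^2(0,1)$ satisfies the first condition. Multiply it by an exponential to make its frequencies positive, and let $L$ be a power of two that exceeds them all.

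The linear map $g\mapsto(\widehat g(n))_{|n|\le NL}$ sends $C_c^\infty((\frac12,1))$ onto $\mathbb C^{2NL+1}$. Otherwise a nonzero trigonometric polynomial would annihilate $C_c^\infty((\frac12,1))$, and so would vanish on an interval. Choose a preimage $g$ of $(\widehat b(n))_{|n|\le NL}$ and extend it periodically. Finally, divide both $b$ and $g$ by $\norm g_{L^2(0,1)}$.
\end{proof}

\section{Configurations: gaps and their cores}\label{sec:gaps}
A \emph{configuration of order $N$} is a triple $(f,\G,\Omega)$ in which
\begin{itemize}
\item $f$ is a nonzero function in $C_c^\infty(\R)$;
\item $\G$ is a finite family of pairwise disjoint compact intervals, called \emph{gaps}, none of which meets $\supp f$;
\item $\Omega$ is a finite $N$-separated family.
\end{itemize}
Empty families are allowed. The \emph{core} of a gap $I$ is $N^{-1}I$. The \emph{target} $E$ and the \emph{yield} $\rho$ of the configuration are
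\[
E=\bigcup_{I\in\G}N^{-1}I,\qquad
\rho=\frac1{\norm f_2^2}\int_E(T_\Omega f)^2.
\]
Let $\rho_N$ be the supremum of the yields of all configurations of order $N$. By \eqref{eq:plancherel}, $0\le\rho_N\le1$. Targets are thin whatever the number and the sizes of the gaps.

\begin{lemma}[Cores are thin]\label{lem:cores}
Let $\G$ be an at most countable family of pairwise disjoint compact intervals, and let $E=\bigcup_{I\in\G}N^{-1}I$. If $y$ lies in no member of $\G$, then $M\1_E(y)\le4/N$.
\end{lemma}
\begin{proof}
Let $Q$ be an interval containing $y$. If $Q$ meets $N^{-1}I$, then it contains one of the two components of $I\setminus N^{-1}I$, and these have length at least $|I|/4$. Hence $|Q\cap N^{-1}I|\le|I|/N\le(4/N)|Q\cap I|$. Summing over such $I$ gives $|Q\cap E|\le(4/N)|Q|$.
\end{proof}

\section{Amplification: one step against the supremum}\label{sec:step}
If $\phi\in C_c(\R)$ and $a$ is bounded, measurable and one-periodic, then convergence of Riemann sums gives
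\begin{equation}\label{eq:average}
\int_\R\phi(x)a(Kx)\dd x
=\int_0^1a(u)\,\frac1K\sum_{m\in\Z}\phi\Big(\frac{m+u}K\Big)\dd u
\longrightarrow\int_0^1a\int_\R\phi\qquad(K\to\infty).
\end{equation}

\begin{proposition}[Full yield]\label{prop:yield}
For every $N\ge2$ we have $\rho_N=1$.
\end{proposition}
\begin{proof}
Fix $0<\gamma<1$, take $L,b,g$ from Lemma~\ref{lem:factor}, and put $p=\int_0^1|b|^2>0$. We shall prove that
\begin{equation}\label{eq:key}
\boxed{\rho_N\ge\gamma p+(1-p)\rho_N.}
\end{equation}
Since $\rho_N$ is finite and $p>0$, this gives $\rho_N\ge\gamma$, and the proposition follows.

\emph{A new configuration.} Let $(f,\G,\Omega)$ be any configuration of order $N$, with target $E$ and yield $\rho$. Normalize $\norm f_2=1$ and fix an integer $D>NL$. For a power of two $K$, set
\[
f_K(x)=f(x)g(Kx),\qquad
\Omega_K=\{[0,KL)\}\cup\{\omega+Km:\ \omega\in\Omega,\ NL<|m|\le D\},
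\]
where $m$ runs over integers. Let $\G_K$ consist of the old gaps together with those intervals $[\frac mK,\frac mK+\frac1{2K}]$, $m\in\Z$, that meet $\supp f$. In what follows $K\to\infty$, and everything else is fixed. By \eqref{eq:average}, $\norm{f_K}_2\to1$.

For large $K$, the triple $(f_K,\G_K,\Omega_K)$ is a configuration of order $N$. The old gaps lie at positive distance from $\supp f$, so the new ones eventually miss them. The function $f$ vanishes near the old gaps, and $g(K\cdot)$ vanishes near the new ones. Next, for large $K$ the closures of the intervals $N\omega$, $\omega\in\Omega$, lie in $(-K/2,K/2)$. Then $\omega+Km$ is dyadic, and its closed $N$-dilate lies in the window $(Km-K/2,Km+K/2)$. These windows are disjoint. For $|m|>NL$ they miss $[-KNL,KNL]$, which contains the closed $N$-dilate of the dyadic interval $[0,KL)$. So $\Omega_K$ is $N$-separated.

\emph{Its projections.} Expanding $g$ in its Fourier series gives, for every interval $\sigma$,
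\[
S_\sigma f_K(x)=\sum_{n\in\Z}\widehat g(n)e^{2\pi iKnx}S_{\sigma-Kn}f(x).
\]
The $n$-th term has $L^2$ norm at most $|\widehat g(n)|$, and these numbers are summable. We may therefore examine the terms one at a time.

Take $\sigma=[0,KL)$. Then $S_{\sigma-Kn}f$ tends in $L^2$ to $f$ if $0<n<L$, and to zero if $n<0$ or $n>L$. Also $\widehat g(0)=\widehat g(L)=0$. Now take $\sigma=\omega+Km$. Then $S_{\sigma-Kn}f$ equals $S_\omega f$ if $n=m$, and tends to zero otherwise. Thus, with errors tending to zero in $L^2(\R)$,
\begin{align}
S_{[0,KL)}f_K(x)&=f(x)b(Kx)+o(1),\label{eq:low}\\
S_{\omega+Km}f_K(x)&=\widehat g(m)e^{2\pi iKmx}S_\omega f(x)+o(1).\label{eq:high}
\end{align}

\emph{Its yield.} The new target $E_K$ contains $E$. It also contains every $x\in\supp f$ with $Kx\in V+\Z$, since such a point lies in the core of a new gap. Use the second fact with \eqref{eq:low}, the first with \eqref{eq:high}, and then apply \eqref{eq:average}. This gives
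\begin{align*}
\rho_N\norm{f_K}_2^2\ge\int_{E_K}(T_{\Omega_K}f_K)^2
&\ge\int_{\{Kx\in V+\Z\}}|f(x)|^2|b(Kx)|^2\dd x
+\rho\sum_{NL<|m|\le D}|\widehat g(m)|^2+o(1)\\
&\ge\gamma p+\rho\sum_{NL<|m|\le D}|\widehat g(m)|^2+o(1).
\end{align*}
By Parseval's identity, $\sum_{|m|>NL}|\widehat g(m)|^2=1-p$. Letting $K\to\infty$ and then $D\to\infty$, we obtain $\rho_N\ge\gamma p+(1-p)\rho$. Taking the supremum over $(f,\G,\Omega)$ proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Choose $N\ge\max(\Lambda,4/\delta)$ and a configuration of order $N$ with yield greater than $\kappa$. Lemma~\ref{lem:cores} gives the bound for $M\1_E$.
\end{proof}

\section{One weight and one family}\label{sec:weight}
The theorem of Coifman and Rochberg \cite{CR80} (see also \cite[Theorem~7.7]{Duo01}) states that if $h$ is locally integrable and $0<Mh<\infty$ almost everywhere, then $(Mh)^\alpha\in A_1$ for every $0<\alpha<1$.

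\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For each $N\ge2$, Proposition~\ref{prop:yield} provides a configuration $(f_N,\G_N,\Omega_N)$ of order $N$ with yield greater than $1/2$. We move these apart, first in frequency and then in space. The moved objects keep their names, and $E_N$ denotes the target.

\emph{The family.} Let $c=4^{-N}$ and let $s$ be a small power of two. Replace $f_N(x)$ by $e^{2\pi icx}f_N(sx)$, map the gaps by $x\mapsto x/s$, and map the frequency intervals by $\xi\mapsto c+s\xi$. Each projection undergoes the same dilation and modulation as $f_N$, so the yield is unchanged. If $s$ is small enough, the new intervals are dyadic and their closed $N$-dilates lie in $(4^{-N}/2,\,2\cdot4^{-N})$. These windows are disjoint subsets of $(0,1)$. Hence, for any $\Lambda\ge1$,
\[
\Omega_*=\bigcup_{N\ge\max(2,\Lambda)}\Omega_N
\]
is a $\Lambda$-separated family of subintervals of $(0,1)$.

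\emph{The weight.} Translating $f_N$ together with its gaps changes neither $\Omega_N$ nor the yield. Starting from $R_1=1$, choose translations and numbers $R_N$ successively so that $\supp f_N$ and all gaps in $\G_N$ lie in $(NR_{N-1},R_N)$. Put
\[
E=\bigcup_{N\ge2}\big(E_N\cup(-E_N)\big),\qquad W=(M\1_E)^{1/2}.
\]
Then $W$ is even, $0<W\le1$, and $W=1$ almost everywhere on $E$. By the Coifman--Rochberg theorem, $W\in A_1$.

Let $y\in\supp f_N$. The sets $\pm E_j$ with $j<N$ lie in $[-R_{N-1},R_{N-1}]$. Since $y>NR_{N-1}$, together they contribute at most $2/(N-1)\le4/N$ to $M\1_E(y)$. The gaps of all orders $j\ge N$ and their reflections are pairwise disjoint, and none of them contains $y$. As $j^{-1}I\subset N^{-1}I$ for these $j$, Lemma~\ref{lem:cores} shows that the rest of $E$ contributes at most $4/N$. Therefore $W\le(8/N)^{1/2}$ on $\supp f_N$.

\emph{The powers.} For $t>0$ and $N\ge\max(2,\Lambda)$,
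\[
\int_\R(T_{\Omega_*}f_N)^2W^t\ge\int_{E_N}(T_{\Omega_N}f_N)^2
>\frac12\norm{f_N}_2^2\ge\frac12\Big(\frac N8\Big)^{t/2}\int_\R|f_N|^2W^t.
\]
Letting $N\to\infty$ proves unboundedness. Finally, for $0<t\le1$, Jensen's inequality gives $M(W^t)\le(MW)^t\le[W]_{A_1}^tW^t$ almost everywhere.
\end{proof}

\section{Relation to earlier proofs}\label{sec:relation}
\subsection{Ideas taken from earlier work}
The mechanism is due to Shakhmurov and Shahmurov. From \cite{SS26} we take the factor with an empty frequency band, the placing of targets where a factor vanishes, the rule defining $\Omega_K$, the affine placement of the frequency families, and the use of powers of $M\1_E$. Inequality \eqref{eq:key} is the stationary form of their recurrence \cite[(5.3)]{SS26}. Our proof of Lemma~\ref{lem:factor} is a finite-dimensional version of the duality arguments in \cite[Appendix~B]{SS26} and \cite[Lemma~2]{Krol26}. Obtaining a counterexample from an inequality for an extremal quantity is a familiar device in the Bellman function method; see for instance \cite{NRVV15}.

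\subsection{What is no longer needed}
Both earlier proofs fix a number of factors of order $1/p$ and analyze the whole product. In \cite{SS26} this requires truncating the factors to polynomials, with errors controlled through every level, and aligning all the scales for a spatial induction. In \cite{Krol26} it requires an $A_1$ estimate for a product of dilated weights, followed by transference and localization from the circle to the line.

Here the only information passed to the step is that the gaps are disjoint and miss the support, and that the frequency family is separated. The step preserves these properties, so it is enough to perform it once, on the line and on the test function itself. The final assembly is also shorter. The series of weights in \cite[Section~6]{SS26}, with its three systems of interaction conditions, is replaced by the maximal function of one set.

\subsection{Scope}
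As written, the extremal argument gives no bound for the size of an example; quantitative estimates are in \cite[Appendix~A]{SS26}. We have not reproved the smooth and periodic variants in \cite{SS26}, or Kr\'ol's version with a continuous weight $w\ge1$.

\section*{Disclosure of AI assistance}
This paper was written by an AI system. Its proofs have not been checked with a proof assistant.

\end{document}
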